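\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\vp}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbX}{\mathbb X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[]{Curved invasion fronts and their sharp-interface limit\\ in a chemotaxis model of tumor angiogenesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Keller-Segel system with logarithmic sensitivity $\chi$, linear consumption and chemical diffusivity $0\le\ep\le\chi$, in any space dimension. Its planar invading wave was proved stable by Chae and Choi in channels narrower than the wave itself. We treat the opposite regime, in which the front is thin and may have any smooth shape. The motion of the front is then governed by a free boundary problem for a quasilinear wave equation, which has a unique local solution for compatible data. We prove that every smooth solution of this problem is, on its whole time interval, the limit of Keller-Segel solutions whose cross-section at the front is the classical traveling wave. These solutions are stable under perturbations that are polynomially small in the thickness of the front. No smallness of the strength or curvature of the front, or of the width of the domain, is assumed, and there is no spectral hypothesis.
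\end{abstract}
\maketitle

\section{Introduction}
\subsection{A Keller-Segel system}
At the onset of tumor angiogenesis, endothelial cells climb the gradient of a growth factor and use it up as they advance. A basic model \cite{KS,LSN} is
\begin{equation}\label{KS}
\pa_{t'}\mathsf n-\Delta \mathsf n=-\chi\na\cdot\Big(\mathsf n\frac{\na c}{c}\Big),\qquad
\pa_{t'}c-\ep\Delta c=-c\,\mathsf n ,
\end{equation}
where $\mathsf n(t',x')\ge0$ is the cell density, $c(t',x')>0$ is the concentration of the chemical, $\chi>0$ and $\ep\geq0$.

For each speed $s>0$, the system has a planar traveling wave in which the cells invade a region free of cells \cite{Wa}. Its stability on the line was proved in \cite{JLW} for $\ep=0$ and in \cite{LLW} for small $\ep$. Larger perturbations of one-dimensional waves are studied in \cite{PW,CKKV}. The survey \cite{Wa_survey} points to higher-dimensional fronts as a largely open subject. For $\chi=1$, the planar wave on a cylinder of perimeter $\lambda$ was shown to be stable by Chae, Choi, Kang and Lee \cite{CCKL} when $\ep=0$, and by Chae and Choi \cite{CC} when $\ep$ is small. See also \cite{Xu} for planar waves.

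Both \cite{CCKL} and \cite{CC} assume that $s\lambda$ is small. As the wave has thickness $1/s$, the front then has no room to bend. A front crossing a tissue, or bounding a colony, is instead much thinner than the region it moves in. It is curved, and its speed varies from point to point. We ask whether such fronts exist for \eqref{KS}, whether the planar wave describes them, and how they move.

\subsection{A hyperbolic free boundary problem}
Let $\nu\ll1$ be the ratio of the thickness of the front to the size of the geometry. Put
\[
(t,x)=\nu(t',x'),\qquad n=\chi\mathsf n,\qquad \psi=-\chi\nu\log c,\qquad \ka=\ep/\chi .
\]
This rescaled Cole-Hopf transformation turns \eqref{KS} into
\begin{equation}\label{main}
n_t=\nu\Delta n+\na\cdot(n\na\psi),\qquad
\psi_t=\ep\nu\Delta\psi-\ka|\na\psi|^2+n .
\end{equation}
The limit $\nu\to0$ is described by one function $\theta(t,x)$. The cells occupy $\Om=\{\theta>0\}$, the front is $\Ga=\{\theta=0\}$, and
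\begin{equation}\label{FB}
\begin{cases}
\pa_tn_*=\na\cdot(n_*\na\theta),\quad n_*:=\theta_t+\ka|\na\theta|^2 &\text{in }\Om,\\
\theta_t=|\na\theta|^2&\text{on }\Ga.
\end{cases}
\end{equation}
The first line is a quasilinear wave equation. The second says that the front moves with the cell velocity $u=-\na\theta$, or equivalently with normal speed $\sigma=\sqrt{n_*/(1+\ka)}$. Thus the planar speed law holds pointwise, with a density determined by wave propagation behind the front.

We prove that \eqref{FB} is the sharp-interface limit of \eqref{main} whenever $0\le\ep\le\chi$ (Theorem \ref{thm_main}), and that it is locally solvable (Theorem \ref{thm_local}). For $\chi=1$ this range contains the small $\ep$ of \cite{CC}, as well as the case $\ep=1$ of equal diffusivities.

In the variables $(n,\na\psi)$, the front is a curved viscous shock. The closest general results are those of Gu\`es, M\'etivier, Williams and Zumbrun \cite{GMWZ1,GMWZ2}, who justify the small viscosity limit for curved Lax shocks under an Evans function hypothesis. They do not apply here. At the vacuum state the flux Jacobian is a nonzero nilpotent matrix, so hyperbolicity fails on one side of the front. Moreover, the front cannot be treated as a weak shock, since all speeds are equivalent under scaling. For a recent limit theorem on planar shocks in gas dynamics see \cite{CCVW}.

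The main obstacle is that the linearization of \eqref{main} at a front has coefficients of size $1/\nu$, so a direct estimate loses a factor $e^{Ct/\nu}$. The transversal Poincar\'e inequality used in \cite{CCKL,CC} is of no help, because the width is now large. We measure the density perturbation in $H^{-1}$ with respect to a weight $\rho$ close to the cell density. The geometry then enters only through the gradient of the velocity that transports $\rho$, and only an \emph{upper} bound on this gradient is needed. We build $\rho$ as a sum of three exponentials, which makes the bound a consequence of convexity, even across the edge of the vacuum. The coupling to the chemical is absorbed by an explicit second weight.

Several ingredients are borrowed. Our norm is a version of the antiderivative method \cite{KM,Go}, with the weight $1/N$ of \cite{JLW,LLW} and the vector antiderivative of \cite{CCKL}. Its time derivative is computed as in the calculus of \cite{OW}. The use of matched expansions of high order follows \cite{GX,GW}, and the extension of the layer terms off the front uses a device of \cite{ABC}. The treatment of \eqref{FB} follows the approach of \cite{Ma,MT} to shock fronts.

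Section \ref{sec_main} states the results and reduces the main theorem to two propositions. Section \ref{sec_uniform} proves the uniform estimate, which is the essential one. Section \ref{sec_FB} solves \eqref{FB}, and Section \ref{sec_approx} constructs the approximate solutions.

\section{Main theorem and background materials}\label{sec_main}
\subsection{Properties of the traveling wave}
For $\sigma>0$ and $z=\sigma(x_1-\sigma t)/\nu$, the pair $n=\sigma^2N(z)$, $\psi=\nu\Psi(z)$ solves \eqref{main} if $U=-\Psi'$ and
\begin{equation}\label{NU}
N'=-(1-U)N,\qquad \ep U'=N-U-\ka U^2 .
\end{equation}
The next lemma is known \cite{Wa}; we recall the proof to fix notation.

\begin{lemma}\label{lem_wave}
System \eqref{NU} has a solution going from $(N,U)=(1+\ka,1)$ at $-\infty$ to $(0,0)$ at $+\infty$, with $N>0$, $0<U<1$ and $U'<0$. For some $\alpha_0\in(0,1)$, it converges to these limits at the rate $e^{-\alpha_0|z|}$, with all derivatives. After a translation, $\Psi(z):=\int_z^\infty U$ satisfies $\Psi(z)+z\to0$ as $z\to-\infty$, and
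\begin{equation}\label{NPsi}
N=(1+\ka)e^{-z-\Psi}.
\end{equation}
\end{lemma}
\begin{proof}
If $\ep=0$, take $N=U=(1+e^z)^{-1}$. If $\ep>0$, the point $(1+\ka,1)$ is a saddle. One branch of its unstable manifold enters the forward invariant region $\{0<U<1,\ 0<N<U+\ka U^2\}$. There $N$ and $U$ decrease, so the orbit tends to the origin, a sink with eigenvalues $-1$ and $-1/\ep$. In both cases, fix $\alpha_0$ smaller than the moduli of the eigenvalues at the two rest points. Finally, \eqref{NPsi} follows by integrating the first equation.
\end{proof}

Define
\[
\cA f=\ep f''+(1+2\ka U)f',\qquad \cA^*f=\ep f''-\big((1+2\ka U)f\big)' .
\]
The following lemma is the only place where $\ep\le\chi$ is used.

\begin{lemma}\label{lem_gG}
Let $\ka\le1$. There are smooth functions $g,G$ of $U$, bounded above and below by positive constants and equal to $1$ at $U=1$, such that
\begin{equation}\label{gG}
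g\,\cA G+G\,\cA^*g\le-\tfrac12N(g-G)^2 .
\end{equation}
\end{lemma}
\begin{proof}
Set
\[
y=\frac{1+\ka U}{1+\ka}\in[\tfrac12,1],\qquad g=\frac1y,\qquad G=y-\frac{(1-y)^2}{\sqrt y}.
\]
The function $G$ is increasing and concave in $y$, and $G\ge\frac12-\frac{\sqrt2}4>0$. By \eqref{NU} we have $\cA U=N'$, hence $\cA y=-N(1-y)$. Concavity then gives $\cA G\le-N(1-y)G_y$. Again by \eqref{NU},
\[
\ep g'-(1+2\ka U)g=-\frac{\ka N}{(1+\ka)y^2}-(1+\ka).
\]
Differentiating and using $y'\le0$, we get $\cA^*g\le N(1-y)/y^2$. Since $3+y\ge4\sqrt y$,
\[
g\cA G+G\cA^*g\le-N(1-y)\Big(\frac Gy\Big)_y=-N\frac{(1-y)^2(3+y)}{2y^{5/2}}\le-\frac{2N(1-y)^2}{y^2}.
\]
On the other hand, $0\le g-G=(1-y)\big(1+y+(1-y)\sqrt y\big)/y\le2(1-y)/y$.
\end{proof}

\subsection{Main theorem}
Let $\bbX=\bbR^{j}\times(\bbR/\lambda\mathbb Z)^{d-j}$, where $d\ge1$, $0\le j\le d$ and $\lambda>0$ are arbitrary. We write $\pa=(\pa_t,\na)$, and $\Om_t,\Ga_t$ for time sections. The spaces $C_b^\infty$ and $H^\infty$ consist of functions all of whose space-time derivatives are bounded, respectively square integrable. The letters $C$ and $c_0$ denote positive constants independent of $\nu$.

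A smooth function $\theta$ on $[0,T]\times\bbX$ is \emph{admissible} if
\begin{enumerate}
\item[(a)] $\pa\theta\in C_b^\infty$, $\Ga$ is compact with nonempty sections, $\na\theta\ne0$ on $\Ga$, and $|\theta|\ge c_0\dist(x,\Ga_t)$;
\item[(b)] $n_*\ge c_0$ in $\Om$, and $\pa^2\theta\in H^\infty(\Om)$.
\end{enumerate}
A \emph{regular front} is an admissible solution of \eqref{FB}. Its values outside $\overline\Om$ are only an auxiliary extension. For bounded $\Om$, admissibility amounts to smoothness, $\na\theta\neq0$ on $\Ga$, and $n_*>0$ on $\overline\Om$. Unbounded $\Om$ are allowed in order to include fronts in a cylinder, such as $\theta=\sigma^2t-\sigma x_1$ and its perturbations.

For an integer $k>d/2+2$, let $\mathcal X$ be the space of pairs $(m,\vp)$ with
\[
m\in C([0,T];H^k)\cap L^2(0,T;H^{k+1}),\qquad \vp\in C([0,T];H^{k+1}).
\]

\begin{theorem}\label{thm_main}
Let $0\le\ep\le\chi$ and $k>d/2+2$. There is $\ell=\ell(k,\ep,\chi)$ with the following property. For every regular front $\theta$ on $[0,T]$ and every $L\ge2\ell+2$, there exist $\theta_1\in C_b^\infty$, constants $\nu_0,C>0$, and smooth pairs $(n^a,\psi^a)$ depending on $\nu\in(0,\nu_0]$, such that the following hold.
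\begin{enumerate}
\item If
\begin{equation}\label{data}
\|n_0-n^a(0)\|_{H^k}+\|\psi_0-\psi^a(0)\|_{H^{k+1}}\le\nu^L,
\end{equation}
then \eqref{main} has a classical solution on $[0,T]$ with data $(n_0,\psi_0)$. It is unique in $(n^a,\psi^a)+\mathcal X$, and
\[
\|(n-n^a,\psi-\psi^a)\|_{\mathcal X}\le C\nu^{L-\ell}.
\]
\item With $z_\nu=-\theta/\nu-\theta_1$, every such solution satisfies, on $[0,T]\times\bbX$,
\begin{equation}\label{profile}
\Big|n-\frac{n_*}{1+\ka}N(z_\nu)\Big|+|\na\psi-U(z_\nu)\na\theta|+\Big|\frac\psi\nu-\Psi(z_\nu)\Big|\le C\nu .
\end{equation}
\item Condition \eqref{data} is met by data with $n_0\ge0$ for which $n_0=\psi_0=0$ at distance greater than $C\nu|\log\nu|$ from $\Om_0$. Whenever $n_0\ge0$, we have $n\geq0$.
\end{enumerate}
\end{theorem}

\begin{remark}
By \eqref{profile}, $c=e^{-\Psi(z_\nu)/\chi}(1+O(\nu))$ and $|\psi-\max(\theta,0)|\le C\nu$. Also $n\to n_*\mathbf 1_\Om$ in $L^p_{loc}$ at the rate $\nu^{1/p}$, for $1\le p<\infty$. In the variables of \eqref{KS}, the solutions remain classical up to time $T/\nu$, in a domain of width $\lambda/\nu$, and the front may depart from any plane by a distance of order $1/\nu$.
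\end{remark}

\begin{remark}
Like the theorems of \cite{GX,GMWZ1}, Theorem \ref{thm_main} concerns prepared data and the interval on which the limit is smooth. Some restriction on time is to be expected, since fronts can collide and the hyperbolic system can form singularities (see \cite{Na}). The theorem therefore does not contain the global-in-time statement of \cite{CC}. We make no claim for $\ep>\chi$.
\end{remark}

Regular fronts exist under the usual compatibility conditions. We call initial data \emph{compatible} if they are the Cauchy data of an admissible $\bar\theta$ for which both equations in \eqref{FB} hold to infinite order at $t=0$.

\begin{theorem}\label{thm_local}
Let $\ka\ge0$. For compatible data there is a regular front on some interval $[0,T]$. The set $\Om$ and the restriction of $\theta$ to $\Om$ are unique. Any smooth compact region, with any smooth positive normal speed on its boundary, arises from compatible data.
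\end{theorem}

The limit problem also gives a spreading law for a colony of finite mass. For $d=1$ and $\Lambda>0$, the function $\theta=\Lambda t^{1/3}-x^2/(3t)$ solves \eqref{FB} for $t>0$ and every $\ka$. Its growth rate is shared by other solutions.

\begin{proposition}\label{prop_spread}
Let $\bbX=\bbR$ and $\ep=0$. Let $\theta$ be a regular front on $[0,T]$ such that $\Om_0$ is a bounded interval and $n_*>\frac34u^2$ on $\overline{\Om}_0$. Then, with $M=\int_{\Om_0}n_*\,dx$,
\[
\big||\Om_t|^3-18Mt^2\big|\le C(1+t)^{3/2},
\]
where $C$ depends only on the initial data.
\end{proposition}

\subsection{Perturbation equation}
Let $\cS$ be the class of smooth functions $F(t,x,z)$ all of whose derivatives are $O(e^{-\alpha|z|})$, uniformly in $(t,x)$, for every $\alpha<\alpha_0$. Let $\cS_1\subset\cS$ consist of those whose derivatives are also $O(e^{-\alpha z})$ on $z\ge0$ for every $\alpha<1$. Both classes are preserved by multiplication by $z$.

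\begin{proposition}\label{prop_approx}
Let $\theta$ be a regular front and $J\ge1$. There are $\theta_j\in H^\infty$, $R_j\in\cS_1$ and $S_j\in\cS$, $1\le j\le J$, with the following property. Put
\[
\Theta=\theta+\sum\nu^j\theta_j,\quad R=\sum\nu^jR_j,\quad S=\sum\nu^jS_j,\quad
a=\frac{\Theta_t-\ep\nu\Delta\Theta+\ka|\na\Theta|^2}{1+\ka}.
\]
Then
\begin{equation}\label{ansatz}
n^a=aN(z)+R(t,x,z),\qquad \psi^a=\nu\big(\Psi(z)+S(t,x,z)\big),\qquad z=-\Theta/\nu,
\end{equation}
solves \eqref{main} up to residuals $r_1,r_2$ satisfying $\sup_t\|r_i\|_{H^l}\le C_l\nu^{J-l}$ for every $l\geq0$.
\end{proposition}

The perturbation $(m,\vp)=(n-n^a,\psi-\psi^a)$ solves
\begin{equation}\label{lin}
\begin{aligned}
m_t&=\nu\Delta m+\na\cdot(m\na\psi^a+n^a\na\vp)+f_1,\\
\vp_t&=\ep\nu\Delta\vp-2\ka\na\psi^a\cdot\na\vp+m+f_2,
\end{aligned}
\end{equation}
with
\begin{equation}\label{sources}
f_1=\na\cdot(m\na\vp)-r_1,\qquad f_2=-\ka|\na\vp|^2-r_2 .
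\end{equation}
Set $k'=k$ if $\ep>0$, and $k'=k+1$ if $\ep=0$.

\begin{proposition}\label{prop_uniform}
Let $0\le\ep\le\chi$. There is $\ell=\ell(k,\ep,\chi)$, independent of $J$, such that for small $\nu$ the linear system \eqref{lin} has a unique solution in $\mathcal X$, and
\[
\|(m,\vp)\|_{\mathcal X}\le C\nu^{-\ell}\mathcal D,\qquad
\mathcal D:=\|m(0)\|_{H^k}+\|\vp(0)\|_{H^{k+1}}+\|f_1\|_{L^2H^{k-1}}+\|f_2\|_{L^2H^{k'}} .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm_main} from Propositions \ref{prop_approx} and \ref{prop_uniform}]
Choose $J\ge L+k+2$. Since $H^k$ is an algebra and $\ka=0$ when $\ep=0$, the quadratic terms in \eqref{sources} are bounded bilinear maps from $\mathcal X\times\mathcal X$ to $L^2H^{k-1}\times L^2H^{k'}$. Solving \eqref{lin} with the sources \eqref{sources} therefore defines a map on $\mathcal X$ that sends the ball of radius $r$ into the ball of radius $C\nu^{-\ell}(\nu^L+r^2)$, with Lipschitz constant $C\nu^{-\ell}r$. For $r=2C\nu^{L-\ell}$ and small $\nu$, it is a contraction. The solution is classical because $k>d/2+2$. For fixed $\nu$, uniqueness in $\mathcal X$ follows by contraction on short intervals. This proves (1).

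We have $z=z_\nu+O(\nu)$, $a=n_*/(1+\ka)+O(\nu)$ and $L-\ell\ge2$. Hence (2) follows from \eqref{ansatz} and Sobolev embedding.

For (3), multiply $n^a(0)$ and $\psi^a(0)$ by $\vartheta(z/(L'|\log\nu|))$, where the cutoff $\vartheta\geq0$ equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For large $L'$, exponential decay gives \eqref{data}. Choose $\alpha<1$ with $2L'(1-\alpha)<1$. On $0\le z\le2L'|\log\nu|$ we have $n^a\ge c_0e^{-z}-C\nu e^{-\alpha z}>0$, and on $z\le0$ we have $n^a\ge c_0$. Thus $n_0\geq0$. The last assertion is the maximum principle.
\end{proof}

\section{Uniform estimate: Proof of Proposition \ref{prop_uniform}}\label{sec_uniform}
In this section $z=-\Theta/\nu$, $z_+=\max(z,0)$, and $N,U,g,G$ are evaluated at $z$. Put
\[
A=|\na\Theta|^2,\qquad Q=\Theta_t-|\na\Theta|^2 .
\]
The boundary condition in \eqref{FB} gives
\begin{equation}\label{beta}
\theta_t-|\na\theta|^2=\beta\theta\qquad\text{with }\beta\in C_b^\infty .
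\end{equation}
From this and \eqref{ansatz},
\begin{equation}\label{basic}
|Q|\le C\nu(1+|z|),\qquad \pa\psi^a=U\pa\Theta+O(\nu),\qquad \Delta\psi^a=-\nu^{-1}AU'+O(1).
\end{equation}

\subsection{The weight}
\begin{lemma}\label{lem_rho}
Let $K=1+1/\alpha_0$. For small $\nu$ there is a smooth $\rho$ such that, with $V=-\na(\psi^a+\nu\log\rho)$,
\begin{gather}
c_0\nu^K\le\rho\le C,\qquad \nu|\na\rho|\le C\rho,\label{W1}\\
|\rho-n^a|+\nu|\na(\rho-n^a)|\le C\nu\sqrt\rho,\label{W2}\\
\na V\le CI,\qquad \rho_t+\na\cdot(\rho V)\ge-C\rho .\label{W3}
\end{gather}
\end{lemma}
\begin{proof}
Take $\bar n\in C_b^\infty$ with $\bar n\ge c_0$ and $\bar n=n_*$ near $\overline\Om$. Define $\rho=\rho_1+\rho_2+\rho_3$, where
\[
\rho_i=e^{(\mu_i-\psi^a)/\nu},\qquad \mu_1=\Theta+\nu\log\bar n,\quad \mu_2=\tfrac12\Theta+\nu\log\nu,\quad \mu_3=K\nu\log\nu .
\]
For $z\ge0$, the three terms are comparable to $e^{-z}$, $\nu e^{-z/2}$ and $\nu^K$. For $z\le0$, $\rho_1$ is comparable to $1$, while $\rho_2\le C\nu$ and $\rho_3\le C\nu^K$. Also $\nu|\na\rho_i|\le C\rho_i$. This gives \eqref{W1}.

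By \eqref{NPsi}, $\rho_1=\bar nNe^{-S}/(1+\ka)$. Since $R_j\in\cS_1$,
\[
|\rho_1-n^a|+\nu|\na(\rho_1-n^a)|\le C\nu e^{-z_+/2}\le C\nu\sqrt{\rho_1}.
\]
Moreover $\rho_2\le C\nu\sqrt{\rho_1}$, and $\rho_3\le C\nu\sqrt{\rho_3}$ because $K\ge2$. This gives \eqref{W2}.

Next, $V=-\na\mu$ with $\mu=\nu\log\sum_ie^{\mu_i/\nu}$. Therefore
\[
\na^2\mu=\sum_i\frac{\rho_i}{\rho}\Big(\na^2\mu_i+\frac1\nu(\na\mu_i-\na\mu)\otimes(\na\mu_i-\na\mu)\Big)\ge-CI .
\]

It remains to bound $\rho_t+\na\cdot(\rho V)=\sum_i\mathcal F\rho_i$, where $\mathcal Ff=f_t-\nu\Delta f-\na\cdot(f\na\psi^a)$. With $(\beta_1,\beta_2,\beta_3)=(1,\frac12,0)$, \eqref{basic} yields
\[
\frac{\mathcal F\rho_i}{\rho_i}=\frac1\nu(\pa_t-\na\mu_i\cdot\na)(\mu_i-\psi^a)-\Delta\mu_i
=\frac1\nu(\beta_i-U)\big(Q+(1-\beta_i)A\big)+O(1).
\]
In particular,
\[
\mathcal F\rho_1\ge-C(1+z_+)\rho_1,\qquad \mathcal F\rho_2\ge-C\rho_2/\nu,\qquad \mathcal F\rho_3\ge-C(1+U/\nu)\rho_3 .
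\]
Where $U>\nu$, we have $z\le\alpha_0^{-1}\log(C/\nu)$ and so $\rho_1\ge c_0\nu^{K-1}$. Hence $\mathcal F\rho_3\ge-C\rho$ everywhere. For the other two terms, take $\delta$ small and $z_1$ large, and distinguish three regions.

If $z_1\le z\le\delta/\nu$, then $A\ge c_0$, $|Q|\le A/4$ and $U\le1/4$. Thus $\mathcal F\rho_2\ge c_0e^{-z/2}$, which exceeds $C(1+z)\rho_1$ once $z_1$ is large.

If $z\le z_1$, then $\rho_2\le C\nu\rho_1$, and both terms are at least $-C\rho_1$.

If $z\ge\delta/\nu$, then $(1+z)\rho_1+\rho_2/\nu\le C\nu^K\le C\rho$.
\end{proof}

\subsection{Zero-th order estimate}
For fixed $\nu$, the coefficients of \eqref{lin} are in $C_b^\infty$. Existence and uniqueness in $\mathcal X$ follow by contraction on short intervals, using the heat equation estimate and, when $\ep=0$, the formula $\vp(t)=\vp(0)+\int_0^t(m+f_2)$. We must control the dependence on $\nu$.

Define $p$, $E$ and $b$ by
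\[
\rho p-\na\cdot(\rho\na p)=m,\qquad E=\int mp=\int\rho(p^2+|\na p|^2),\qquad b=g/G .
\]
By \eqref{W1} and duality,
\begin{equation}\label{Eequiv}
c_0\|m\|_{H^{-1}}^2\le E\le C\nu^{-K}\|m\|_{H^{-1}}^2 .
\end{equation}

\begin{lemma}\label{lem_zero}
The energy $\mathcal E=E+\int b\vp^2$ satisfies
\[
\mathcal E'\le C\mathcal E+C\nu^{-K}\|f_1\|_{H^{-1}}^2+C\|f_2\|_{L^2}^2 .
\]
\end{lemma}
\begin{proof}
We start with $E$. The first equation of \eqref{lin} reads
\[
m_t=-\na\cdot(mV)+\nu\na\cdot\big(\rho\na(m/\rho)\big)+\na\cdot(n^a\na\vp)+f_1,
\]
and $\frac12E'=\int m_tp-\frac12\int\rho_t(p^2+|\na p|^2)$. Put $\zeta=1-n^a/\rho$. Integrating by parts and using the equation for $p$, we find
\begin{align*}
\int mV\cdot\na p&=-\frac12\int\na\cdot(\rho V)\,(p^2+|\na p|^2)+\int\rho\,\na V(\na p,\na p),\\
\nu\int p\,\na\cdot\big(\rho\na(m/\rho)\big)&=\nu E-\nu\int\frac{m^2}\rho,\\
\int p\,\na\cdot(n^a\na\vp)&=-\int(1-\zeta)m\vp+\int n^ap\vp-\int\rho\vp\,\na\zeta\cdot\na p .
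\end{align*}
By \eqref{W1} and \eqref{W2}, $|n^a|+\rho|\na\zeta|\le C\sqrt\rho$. Together with \eqref{W3}, this gives
\begin{equation}\label{dE}
\frac12E'\le-\nu\int\frac{m^2}{\rho}-\int(1-\zeta)m\vp+C\mathcal E+C\nu^{-K}\|f_1\|_{H^{-1}}^2 .
\end{equation}

We turn to $\vp$. Let $\mathbb L=\ep\nu\Delta-2\ka\na\psi^a\cdot\na$. Then
\[
(\pa_t-\mathbb L)\frac{\vp^2}G=\frac{2\vp}G(m+f_2)-\frac{\vp^2}{G^2}(\pa_t-\mathbb L)G-2\ep\nu G\Big|\na\frac\vp G\Big|^2 .
\]
Since $g'$ and $G'$ decay exponentially, \eqref{basic} gives
\[
(\pa_t-\mathbb L)G=-\frac A\nu\cA G+O(1),\qquad (\pa_t+\mathbb L^*)g=\frac A\nu\cA^*g+O(1).
\]
Multiply the previous identity by $g$, integrate, and apply \eqref{gG}. The result is
\[
\frac12\frac d{dt}\int b\vp^2\le-\frac1{4\nu}\int AN(b-1)^2\vp^2+\int b\vp(m+f_2)+C\int\vp^2 .
\]
Here $\rho=AN+QN/(1+\ka)+O(\nu)$. The function $(1+|z|)N(b-1)^2$ is bounded, because $b-1$ decays at $-\infty$ and $N$ decays at $+\infty$. So $AN$ may be replaced by $\rho$, at the cost of another term $C\int\vp^2$.

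Add this inequality to \eqref{dE}. The terms not already of the required form have integrand
\[
-\nu\frac{m^2}\rho+(b-1+\zeta)m\vp-\frac{\rho(b-1)^2}{4\nu}\vp^2
\le\frac{\rho}{4\nu}\big(2(b-1)\zeta+\zeta^2\big)\vp^2\le C\vp^2 ,
\]
where the last step uses $|\zeta|\le C\nu/\sqrt\rho$.
\end{proof}

\subsection{Higher order estimate}
Write $Y\preceq Z$ if $Y\le C\nu^{-l}Z$ for some $l$ depending only on $k$ and $K$. Space derivatives of order $i$ of $n^a$ and $\na\psi^a$ are $O(\nu^{-i})$. Hence, for $0\le j\le k+1$, the energy estimate for the heat equation gives
\begin{equation}\label{heat}
\|m\|_{L^\infty H^{j-1}}+\|m\|_{L^2H^j}\preceq\mathcal D+\|m\|_{L^2H^{j-1}}+\|\vp\|_{L^2H^j}.
\end{equation}
Set
\[
X_j=\|m\|_{L^\infty H^{j-1}}+\|m\|_{L^2H^j}+\|\vp\|_{L^\infty H^j}.
\]
Lemma \ref{lem_zero}, Gronwall's inequality, \eqref{Eequiv} and \eqref{heat} show that $X_0\preceq\mathcal D$. Suppose that $X_j\preceq\mathcal D$ for some $j\le k$. By \eqref{heat}, we obtain $X_{j+1}\preceq\mathcal D$ as soon as
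\begin{equation}\label{gain}
\|\vp\|_{L^\infty H^{j+1}}\preceq\mathcal D .
\end{equation}

Let $\ep>0$. The source $-2\ka\na\psi^a\cdot\na\vp+m+f_2$ of the heat equation for $\vp$ is $\preceq\mathcal D$ in $L^2H^{j-1}$. Thus $\|\vp\|_{L^2H^{j+1}}\preceq\mathcal D$. The source is then $\preceq\mathcal D$ in $L^2H^j$, and \eqref{gain} follows.

Let $\ep=0$. The function $w=m-\nu\Delta\vp$ solves
\[
w_t+\frac{n^a}\nu w=\frac{n^am}\nu+\na\cdot(m\na\psi^a)+\na n^a\cdot\na\vp+f_1-\nu\Delta f_2 ,
\]
and the right-hand side is $\preceq\mathcal D$ in $L^2H^{j-1}$. Since $n^a\ge-C\nu$ by \eqref{W2}, the factor $\exp(-\nu^{-1}\int_s^tn^a)$ is bounded for $s\le t$, and its space derivatives of order at most $k$ are $\preceq1$. Hence $\|w\|_{L^\infty H^{j-1}}\preceq\mathcal D$. As $\Delta\vp=(m-w)/\nu$, we again have \eqref{gain}.

By induction $X_{k+1}\preceq\mathcal D$, which proves Proposition \ref{prop_uniform}. \qed

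\section{The free boundary problem}\label{sec_FB}
\subsection{The linearized problem}
With $u=-\na\theta$, the linearizations of the two equations in \eqref{FB} have the principal parts
\begin{equation}\label{principal}
(\pa_t+u\cdot\na)(\pa_t-2\ka u\cdot\na)-n_*\Delta,\qquad \pa_t+2u\cdot\na .
\end{equation}
Let $\mathbf e=u/|u|$ denote the outer unit normal of $\Om_t$.

\begin{lemma}\label{lem_mixed}
There is $\delta_0=\delta_0(\ka)>0$ with the following property. Let $\theta$ be admissible, with $|\theta_t-|u|^2|\le\delta_0|u|^2$ on $\Ga$. Let $P$ and $\cB$ be operators with $C_b^\infty$ coefficients and principal parts \eqref{principal}. For $f\in H^\infty(\Om)$ and $f_\Ga\in C^\infty(\Ga)$, there is $v\in H^\infty(\Om)$ with $Pv=f$ in $\Om$ and $\cB v=f_\Ga$ on $\Ga$. If $f$ and $f_\Ga$ vanish on an initial time interval, $v$ can be chosen to vanish there too.
\end{lemma}
\begin{proof}
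Choose $\gamma\in C_b^\infty$ equal to $\theta_t/|u|^2$ on $\Ga$ and to $1$ outside a small neighborhood of $\Ga$, with $|\gamma-1|\le2\delta_0$. Then $D=\pa_t+\gamma u\cdot\na$ is tangent to $\Ga$. Up to lower order terms,
\begin{gather*}
Pv=D^2v+\mathbf a\cdot\na Dv-\na\cdot(\mathbf A\na v),\\
\mathbf a=(1-2\gamma-2\ka)u,\qquad \mathbf A=n_*I+(1-\gamma)(2\ka+\gamma)\,u\otimes u .
\end{gather*}
The matrix $\mathbf A$ is uniformly positive definite. A positive multiple of $\cB v$ equals $\mathbf e\cdot\mathbf A\na v+\omega Dv$ plus a multiple of $v$, where $\omega=(1+\ka+O(\delta_0))|u|$. Consequently,
\begin{equation}\label{dissip}
\omega+\tfrac12\mathbf a\cdot\mathbf e=\big(\tfrac12+O(\delta_0)\big)|u|>0\qquad\text{on }\Ga .
\end{equation}
In the coordinates given by the flow of $D$, the domain is fixed, $D=\pa_t$, and this structure is unchanged. Extend the coefficients to slightly earlier times, preserving the strict inequalities. Extend the sources so that they vanish near the new initial time.

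Apply Galerkin's method in $H^1$ to the weak formulation, with zero initial data. Differentiate the Galerkin equations $j$ times in $t$ and test with $\pa_t^{j+1}v$. For $i\geq1$, the commutators $\int(\pa_t^i\mathbf A)\na\pa_t^{j-i}v\cdot\na\pa_t^{j+1}v$ are integrated by parts in time. The boundary terms are absorbed by \eqref{dissip} and the trace theorem. Induction on $j$ and Gronwall's inequality bound $\pa_t^jv$ in $L^\infty H^1$ for every $j$. We obtain a weak solution with these bounds, which vanishes as long as the sources do.

At each time, $\pa_t^jv$ solves an elliptic Neumann problem. If all time derivatives of $v$ lie in $H^l$, then the data of these problems lie in $H^{l-1}\times H^{l-1/2}$, so all time derivatives lie in $H^{l+1}$. Hence $v\in H^\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_local}}
\emph{Step 1: fixing the domain.}
Extend $\bar\theta$ to a short interval $[-t_0,t_0]$, and let $\Om,\Ga$ refer to $\bar\theta$. Take a compactly supported cutoff $\vartheta$, equal to $1$ near $\Ga$ and supported where $\na\bar\theta\ne0$. With $Z=-\vartheta\na\bar\theta/|\na\bar\theta|^2$, we seek $\theta$ in the form
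\[
\theta(t,x+hZ)=\bar\theta+(1-\vartheta)h .
\]
If $h\in H^\infty$ is small in $C^1$, this defines an admissible $\theta$ whose positivity set is the image of $\Om$. When we differentiate once or twice, the top derivative of $h$ appears with the factor $1-\vartheta-Z\cdot\na\theta$, which is close to $1$. Thus \eqref{FB} becomes
\begin{equation}\label{heq}
P[h]h=F_0+F_2(h,\pa h)\ \text{ in }\Om,\qquad F_\Ga(h,\pa h)=0\ \text{ on }\Ga .
\end{equation}
Here $P[h]$ is a second order operator whose coefficients depend smoothly on $(t,x,h,\pa h)$, and $F_2$ vanishes to second order at $(0,0)$. Let $\cB[h]$ be the linearization of $F_\Ga$ at $h$. Up to positive factors, the principal parts of $P[h]$ and $\cB[h]$ are the pull-backs of \eqref{principal}, so Lemma \ref{lem_mixed} applies to them.

By compatibility, $F_0$ and $F_\Ga(0,0)$ vanish to infinite order at $t=0$. Subtracting their values for $t<0$, we may assume that they vanish for $t\le0$. All unknowns below also vanish for $t\le0$. We write $\Om^t,\Ga^t$ for the parts of $\Om,\Ga$ before time $t$.

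\emph{Step 2: estimates.}
If $t_0$ and $\|h\|_{C^2}$ are small, then
\begin{equation}\label{L2}
\|(v,\pa v)\|^2_{L^2(\Om_t)}+\|(v,\pa v)\|^2_{L^2(\Ga^t)}\le C\big(\|P[h]v\|^2_{L^2(\Om^t)}+\|\cB[h]v\|^2_{L^2(\Ga^t)}\big).
\end{equation}
To prove this, multiply by $Dv+q\,u\cdot\na v$, where $D$ is the tangent field for $\bar\theta$ from Lemma \ref{lem_mixed} and $q>0$ is small. The energy density is positive definite. At a point of $\Ga_0$, put $\tau=Dv/|u|$ and $\xi=\mathbf e\cdot\na v$, and let $\eta$ be the tangential gradient. The outward energy flux is $|u|^3$ times
\[
-\big((\tfrac12+\ka)\tau+(1+\ka)\xi\big)(\tau+q\xi)-\tfrac q2\big(\tau^2-(1+2\ka)\tau\xi-(1+\ka)(\xi^2+|\eta|^2)\big).
\]
The principal boundary condition is $\tau+\xi=0$. On this subspace the expression equals
\[
\tfrac12\big(1-(2+\ka)q\big)\tau^2+\tfrac12(1+\ka)q|\eta|^2,
\]
which is positive definite. So the flux is at least $c_0|\pa v|^2-C|\cB[h]v|^2-Cv^2$, and this bound persists for small $t$ and $h$. The trace theorem and Gronwall's inequality give \eqref{L2}.

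Put $\cN_s(v)=\|v\|_{H^{s+1}(\Om^T)}+\|(v,\pa v)\|_{H^s(\Ga^T)}$. Uniformly in $0<T\le t_0$,
\begin{equation}\label{tame}
\cN_s(v)\le C_s\big(\|P[h]v\|_{H^s(\Om^T)}+\|\cB[h]v\|_{H^s(\Ga^T)}+\|v\|_{C^2}\,\cN_s(h)\big).
\end{equation}
Indeed, apply \eqref{L2} to the derivatives of $v$ of order at most $s$ along vector fields tangent to $\Ga$. By the Moser inequalities and the trace theorem, the interior and boundary commutators are bounded by $C_s(\|v\|_{H^{s+1}(\Om^t)}+\|v\|_{C^2}\cN_s(h))$. The boundary is noncharacteristic, so the equation recovers the remaining normal derivatives in $H^{s+1}(\Om^t)$, with lower order terms absorbed by interpolation. Gronwall's inequality for $\|v\|^2_{H^{s+1}(\Om^t)}$ then gives \eqref{tame}.

\emph{Step 3: iteration.}
Set $h_0=0$, and use Lemma \ref{lem_mixed} to solve
\[
P[h_i]h_{i+1}=F_0+F_2(h_i,\pa h_i),\qquad \cB[h_i](h_{i+1}-h_i)=-F_\Ga(h_i,\pa h_i).
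\]
By \eqref{tame},
\[
\cN_s(h_{i+1})\le C_s\Big(e_s(T)+\big(\|h_i\|_{C^2}+\|h_{i+1}\|_{C^2}\big)\cN_s(h_i)\Big),
\]
where $e_s(T)=\|F_0\|_{H^s(\Om^T)}+\|F_\Ga(0,0)\|_{H^s(\Ga^T)}\to0$ as $T\to0$. Fix $s_0>(d+3)/2$, so that $\cN_{s_0}$ controls the $C^2$ norm. For small $T$, induction gives $\cN_{s_0}(h_i)\le2C_{s_0}e_{s_0}(T)$. On the same time interval we then have $\cN_s(h_i)\le C_s^i$ for every $s$, after enlarging $C_s$.

The differences $d_i=h_{i+1}-h_i$ satisfy
\[
|P[h_i]d_i|\le Ce_{s_0}(T)|(d_{i-1},\pa d_{i-1})|,\qquad |\cB[h_i]d_i|\le C|(d_{i-1},\pa d_{i-1})|^2 .
\]
By \eqref{L2}, $\cN_0(d_i)\to0$ geometrically. By interpolation, $d_i\to0$ in $C^1$. For $\Lambda\geq1$, multiply \eqref{L2} by $\Lambda e^{-\Lambda t}$, integrate in time, and add $e^{-\Lambda T}$ times \eqref{L2} at $t=T$. The quantity
\[
I_i=\Lambda\int_{\Om^T}e^{-\Lambda t}|(d_i,\pa d_i)|^2+\int_{\Ga^T}e^{-\Lambda t}|(d_i,\pa d_i)|^2
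\]
then satisfies $I_i\le C(\Lambda^{-1}+\|d_{i-1}\|_{C^1}^2)I_{i-1}$. As $\Lambda$ is arbitrary, $\cN_0(d_i)$ decays faster than every geometric sequence. Interpolating with $\cN_s(h_i)\le C_s^i$, we see that $h_i$ converges in $H^\infty(\Om^T)$ to a solution of \eqref{heq}.

For uniqueness, take one of two solutions as $\bar\theta$. The other has the same Taylor series at $t=0$. For a short time it therefore corresponds to a small solution $h$ of \eqref{heq} with $F_0=F_\Ga(0,0)=0$. Estimate \eqref{L2} forces $h=0$, and we continue in time.

\emph{Step 4: compatible data.}
Let $\Ga_t$ be any smooth motion of the given boundary with the given initial normal speed $\sigma>0$. On $\Ga$ prescribe $\theta=0$ and $\na\theta=-\sigma\mathbf e$, so that $\theta_t=\sigma^2$. Then $\Ga$ is noncharacteristic, and the equation determines the Taylor series of $\theta$ along $\Ga$. Borel's lemma gives a function $\tilde\theta$ with this series. Continue its Cauchy data into $\Om_0$ with $\theta>0$ and $n_*>0$. The higher time derivatives at $t=0$, computed from the equation, differ from those of $\tilde\theta$ by functions vanishing to infinite order on $\Ga_0$. A second application of Borel's lemma gives the required $\bar\theta$. \qed

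\subsection{Proof of Proposition \ref{prop_spread}}
Here $\pa_tn_*+(n_*u)_x=0$ and $u_t+\pa_xn_*=0$. So $\varrho=n_*-\frac34u^2$ solves
\[
\varrho_t-\tfrac12u\varrho_x+u_x\varrho=0 .
\]
Characteristics of this equation enter through both endpoints, where $\varrho=\sigma^2/4$. Hence $\varrho>0$, and $(\varrho^{-1/2})_t=\frac12(u\varrho^{-1/2})_x$. Each endpoint contributes $\frac32\sigma\cdot\frac2\sigma=3$ to the time derivative of $Y=\int_{\Om_t}\varrho^{-1/2}$. Thus $Y=6t+Y(0)$.

The mass $M$ is conserved, and $I=\int_{\Om_t}\theta$ equals $Mt+I(0)$. Let $l=|\Om_t|$, and let $x_c$ be the midpoint of $\Om_t$. Since $I=\int(x-x_c)u$, the Cauchy-Schwarz inequality gives $\int u^2\ge12I^2/l^3$. By Jensen's inequality,
\[
l^3\le Y^2\int\varrho\le Y^2\Big(M-\frac{9I^2}{l^3}\Big).
\]
Equivalently,
\[
\big(l^3-\tfrac12MY^2\big)^2\le\tfrac14Y^2(MY-6I)(MY+6I).
\]
The factor $MY-6I$ is constant in time, and the claim follows. \qed

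\section{Approximate solutions: Proof of Proposition \ref{prop_approx}}\label{sec_approx}
\subsection{The layer equation}
\begin{lemma}\label{lem_ODE}
For $(F_1,F_2)\in\cS_1\times\cS$ depending only on $z$, there is a solution $(R,S)\in\cS_1\times\cS$ of
\[
R'+(1-U)R+NS'=F_1,\qquad \cA S+R=F_2 ,
\]
which depends linearly and continuously on $(F_1,F_2)$.
\end{lemma}
\begin{proof}
In the unknowns $(R,-S')$, the homogeneous system is the linearization of \eqref{NU} at the wave. When $\ep=0$, it reduces to the scalar equation $R'+(1-2U)R=0$. The limiting system is hyperbolic at $-\infty$ and stable at $+\infty$, with rates larger than $\alpha_0$. The exponential dichotomy on $(-\infty,0]$ gives a decaying solution there, and its continuation decays at $+\infty$. Thus $R,S'\in\cS$.

Add a multiple of the homogeneous solution $(R,S')=(N',-U')$ to arrange $\int S'=0$. This is possible since $\int U'=-1$. Then $S:=\int_{-\infty}^zS'\in\cS$. Finally, $(R/N)'=F_1/N-S'$, and $N$ is comparable to $e^{-z}$ for $z\geq0$. Hence $R\in\cS_1$.
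\end{proof}

\subsection{Expansion to all orders}
We now treat $z$ as an independent variable, replacing $\nu\pa$ by $\nu\pa-(\pa\Theta)\pa_z$. As before, $A=|\na\Theta|^2$ and $Q=\Theta_t-A$. Inserting \eqref{ansatz} in \eqref{main} and using \eqref{NU}, we get polynomials in $\nu$:
\begin{equation}\label{res}
\begin{aligned}
\nu r_1&=-Q(aN+R)_z-A\,\pa_z\big[R_z+(1-U)R+(aN+R)S_z\big]+\nu(\cdots),\\
r_2&=Q\Big(U-\frac N{1+\ka}-S_z\Big)-A\,\cA S+\ka AS_z^2-R+\nu(\cdots).
\end{aligned}
\end{equation}
As $z\to-\infty$, $r_2$ tends to $0$ by the choice of $a$, while $r_1$ tends to $(1+\ka)\mathcal P$, where
\[
\mathcal P=a_t-\nu\Delta a-\na\cdot(a\na\Theta)=\sum_j\nu^j\mathcal P_j .
\]
Every term of $r_1$ contains $N$, $R$ or one of their derivatives. Therefore
\[
(\nu r_1,r_2)=(\nu\mathcal PN,0)+\sum_j\nu^j\mathcal L_j,\qquad \mathcal L_j\in\cS_1\times\cS .
\]
We shall arrange that, for $0\le j\le J$,
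\begin{equation}\label{goal}
\mathcal P_j=0\ \text{ in }\Om,\qquad \mathcal L_j=\theta H_j+zH_{j-1}+\sum_{i=1}^j\theta_iH_{j-i},
\end{equation}
with $H_j\in\cS_1\times\cS$ and $H_{-1}=0$. The second condition says that $\sum\nu^j\mathcal L_j$ is a multiple of $\Theta+\nu z$, modulo $\nu^{J+1}$.

For $j=0$, \eqref{FB} gives $\mathcal P_0=0$ in $\Om$. By \eqref{beta} and \eqref{res}, we may take
\[
H_0=\beta W,\qquad W=\Big(-\frac{n_*}{1+\ka}N',\ U-\frac N{1+\ka}\Big).
\]

Let $j\ge1$, and suppose that all terms of index less than $j$ have been chosen. The first condition in \eqref{goal} has the form
\begin{equation}\label{outer}
P\theta_j=f_j\quad\text{in }\Om,
\end{equation}
where $P$ is the linearization of the wave equation in \eqref{FB} and $f_j$ is known. Each term of $\mathcal P$ contains a derivative of $\Theta$ of order at least two. So $f_j\in H^\infty(\Om)$ by (b).

By (a), a function in $\cS_1\times\cS$ is divisible by $\theta$ within that class exactly when it vanishes on $\Ga$. We thus need the second condition only on $\Ga$, where $Q=0$ and $a=A=\sigma^2$ to leading order. By \eqref{res}, it reads
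\begin{equation}\label{inner}
(\cB\theta_j)W-\Big(\sigma^2\pa_z\big[\pa_zR_j+(1-U)R_j+\sigma^2N\pa_zS_j\big],\ \sigma^2\cA S_j+R_j\Big)=(F^1_j,F^2_j).
\end{equation}
Here $\cB=\pa_t+2u\cdot\na-\beta$, and the right-hand side is known and belongs to $\cS_1\times\cS$. The first component of $W$ has integral $(1+\ka)\sigma^2$ in $z$. We therefore impose
\begin{equation}\label{bc}
\cB\theta_j=\frac1{(1+\ka)\sigma^2}\int_\bbR F_j^1\,dz\quad\text{on }\Ga .
\end{equation}
Lemma \ref{lem_mixed} solves \eqref{outer} and \eqref{bc}, and we extend $\theta_j$ to a function in $H^\infty([0,T]\times\bbX)$.

By \eqref{bc}, the first component of \eqref{inner} can be integrated once in $z$ within $\cS_1$. Lemma \ref{lem_ODE}, applied to $(R_j/\sigma^2,S_j)$, then gives $R_j$ and $S_j$ on $\Ga$, smoothly in $(t,x)$. Extend them along the normals and cut off. Division by $\theta$ defines $H_j$, which completes the induction.

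Finally, set $z=-\Theta/\nu$, so that multiples of $\Theta+\nu z$ disappear. By (a),
\[
e^{-\alpha|z|}\le Ce^{-c_0\dist(x,\Ga_t)/\nu}.
\]
What remains of $\sum\nu^j\mathcal L_j$ is $\nu^{J+1}$ times a polynomial in $\nu$ with coefficients in $\cS\times\cS$. It is therefore $O(\nu^{J+1-l})$ in $H^l$.

For $j\le J$, the function $\mathcal P_j$ vanishes in $\Om$, hence to infinite order on $\Ga$. Outside $\Om$, $N(z)$ and its derivatives are $O(e^{-c_0\dist(x,\Ga_t)/\nu})$. So $\mathcal P_jN(z)$ is smaller than every power of $\nu$ in $H^l$. For $j>J$, we have $\mathcal P_j\in C_b^\infty\cap H^\infty(\Om)$, so $\mathcal P_jN(z)$ is $O(\nu^{-l})$ in $H^l$.

Altogether, $\|r_1\|_{H^l}+\|r_2\|_{H^l}\le C_l\nu^{J-l}$ uniformly in time. This proves Proposition \ref{prop_approx} and completes the proof of Theorem \ref{thm_main}. \qed

\begin{thebibliography}{99}
\bibitem{ABC} N. Alikakos, P. Bates and X. Chen, \emph{Convergence of the Cahn-Hilliard equation to the Hele-Shaw model}, Arch. Rational Mech. Anal. 128 (1994).
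\bibitem{CC} M. Chae and K. Choi, \emph{Nonlinear stability of planar traveling waves in a chemotaxis model of tumor angiogenesis with chemical diffusion}, arXiv:1903.04372.
\bibitem{CCKL} M. Chae, K. Choi, K. Kang and J. Lee, \emph{Stability of planar traveling waves in a Keller-Segel equation on an infinite strip domain}, arXiv:1609.00821.
\bibitem{CCVW} G. Chen, J. Cheng, A. Vasseur and Y. Wang, \emph{Uniqueness and stability of planar shock wave to 2D compressible Euler equations in the vanishing viscosity limit of compressible Navier-Stokes equations}, arXiv:2610.10341.
\bibitem{CKKV} K. Choi, M.-J. Kang, Y.-S. Kwon and A. Vasseur, \emph{Contraction for large perturbations of traveling waves in a hyperbolic-parabolic system arising from a chemotaxis model}, arXiv:1904.12169.
\bibitem{Go} J. Goodman, \emph{Nonlinear asymptotic stability of viscous shock profiles for conservation laws}, Arch. Rational Mech. Anal. 95 (1986).
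\bibitem{GX} J. Goodman and Z. Xin, \emph{Viscous limits for piecewise smooth solutions to systems of conservation laws}, Arch. Rational Mech. Anal. 121 (1992).
\bibitem{GMWZ1} O. Gu\`es, G. M\'etivier, M. Williams and K. Zumbrun, \emph{Existence and stability of multidimensional shock fronts in the vanishing viscosity limit}, Arch. Ration. Mech. Anal. 175 (2005).
\bibitem{GMWZ2} O. Gu\`es, G. M\'etivier, M. Williams and K. Zumbrun, \emph{Navier-Stokes regularization of multidimensional Euler shocks}, Ann. Sci. \'Ecole Norm. Sup. 39 (2006), 75--175.
\bibitem{GW} O. Gu\`es and M. Williams, \emph{Curved shocks as viscous limits: a boundary problem approach}, Indiana Univ. Math. J. 51 (2002).
\bibitem{JLW} H.-Y. Jin, J. Li and Z.-A. Wang, \emph{Asymptotic stability of traveling waves of a chemotaxis model with singular sensitivity}, J. Differential Equations 255 (2013).
\bibitem{KM} S. Kawashima and A. Matsumura, \emph{Asymptotic stability of traveling wave solutions of systems for one-dimensional gas motion}, Comm. Math. Phys. 101 (1985).
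\bibitem{KS} E. F. Keller and L. A. Segel, \emph{Traveling bands of chemotactic bacteria: a theoretical analysis}, J. Theor. Biol. 30 (1971).
\bibitem{LSN} H. A. Levine, B. D. Sleeman and M. Nilsen-Hamilton, \emph{A mathematical model for the roles of pericytes and macrophages in the initiation of angiogenesis. I}, Math. Biosci. 168 (2000).
\bibitem{LLW} J. Li, T. Li and Z.-A. Wang, \emph{Stability of traveling waves of the Keller-Segel system with logarithmic sensitivity}, Math. Models Methods Appl. Sci. 24 (2014), 2819--2849.
\bibitem{Ma} A. Majda, \emph{The existence of multi-dimensional shock fronts}, Mem. Amer. Math. Soc. 43 (1983).
\bibitem{MT} A. Majda and E. Thomann, \emph{Multi-dimensional shock fronts for second order wave equations}, Comm. Partial Differential Equations 12 (1987).
\bibitem{Na} J. Na, \emph{Finite-time blow-up to hyperbolic Keller-Segel system of consumption type with logarithmic sensitivity}, arXiv:2212.03758.
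\bibitem{OW} F. Otto and M. Westdickenberg, \emph{Eulerian calculus for the contraction in the Wasserstein distance}, SIAM J. Math. Anal. 37 (2005).
\bibitem{PW} H. Peng and Z.-A. Wang, \emph{Nonlinear stability of strong traveling waves for the singular Keller-Segel system with large perturbations}, J. Differential Equations 265 (2018).
\bibitem{Wa} Z.-A. Wang, \emph{Wavefront of an angiogenesis model}, Discrete Contin. Dyn. Syst. Ser. B 17 (2012).
\bibitem{Wa_survey} Z.-A. Wang, \emph{Mathematics of traveling waves in chemotaxis}, Discrete Contin. Dyn. Syst. Ser. B 18 (2013).
\bibitem{Xu} Xu et al., \emph{Nonlinear stability of planar traveling waves to a multidimensional parabolic-hyperbolic system arising from chemotaxis}, as cited in arXiv:2605.04401.
\end{thebibliography}

\end{document}
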